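\documentclass[reqno,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{asm}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\pr}{pr}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}

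\title{A short proof of the Tate conjecture for abelian fourfolds over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Broe's theorem that abelian fourfolds over finite fields satisfy the Tate conjecture. Like the original proof, it rests on Markman's theorem on Weil classes on complex abelian sixfolds. All other inputs are classical. We show that the Tate classes not accounted for by divisors come, through algebraic correspondences, from products of elliptic curves. The argument uses no Chow motives, no $p$-adic Hodge theory, and no information about slopes or the splitting of $p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of the following theorem of Broe \cite[Theorem 1.1]{Bro26}. Throughout, $k$ is a finite field of characteristic $p$ with absolute Galois group $G_k$, and $\ell\neq p$ is a prime.

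\begin{thm}\label{thmTate}
Let $A$ be an abelian variety of dimension four over $k$. Then every element of $H^4_{\et}(A_{\ol k},\Q_\ell(2))^{G_k}$ is the class of an element of $\CH^2(A)\otimes\Q_\ell$.
\end{thm}

Codimension two is the only case of the Tate conjecture for $A$ that is not covered by Tate's theorem on divisors \cite{Tat66} and hard Lefschetz. For the consequences of Theorem \ref{thmTate}, among them the standard conjecture $D$ for abelian fourfolds over any field, see \cite[Section 8]{Bro26}.

Apart from basic facts on abelian varieties and \'etale cohomology, we quote three results: Tate's theorem on divisors (Theorem \ref{thmDiv}), Markman's theorem on complex abelian sixfolds (Theorem \ref{thmMarkman}), and the Honda--Tate lifting theorem (Theorem \ref{thmLift}). All three are also used in \cite{Bro26}. Markman's theorem is deep, and we do not reprove it. What we simplify is the passage from that theorem to Theorem \ref{thmTate}, which is the content of \cite[Sections 3--7 and Appendix A]{Bro26} and of the parts of \cite{Anc21} used there.

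\subsection*{Prior work on the Tate and Hodge conjectures}

Weil \cite{Wei79} observed that the action of an imaginary quadratic field on a complex abelian variety can produce Hodge classes which are not polynomials in divisor classes. Markman \cite{Mar25} proved that these classes are algebraic on sixfolds of discriminant $-1$, and deduced the Hodge conjecture for abelian fourfolds. Over a finite field, Tate classes correspond to multiplicative relations among Frobenius eigenvalues. Spiess \cite{Spi99} proved the Tate conjecture for products of elliptic curves by studying these relations. Zarhin \cite{Zar15} classified them in dimension at most three, where imaginary quadratic fields again appear, and Ancona \cite[Section 7]{Anc21} analyzed those which contribute to $H^4$ of a fourfold. Milne \cite{Mil01,Mil22} derived cases of the Tate conjecture from the algebraicity of Weil classes.

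Broe's proof of Theorem \ref{thmTate} joins Ancona's analysis to Markman's results. The theorem has since been extended by Li to fivefolds \cite{Li26a} and to powers of fourfolds \cite{Li26b}, and by Broe and Jiang to finitely generated fields \cite{BJ26}. There is also a second route to it. The preprint \cite{OAI26} proves the Hodge conjecture for CM abelian varieties by means of Picard modular surfaces, and Milne's Tannakian argument \cite{Mil99} then gives the Tate conjecture for all abelian varieties over finite fields; see \cite{Mil26} for an account. We use none of the results in this paragraph.

\subsection*{Sketch of the proof of Theorem \ref{thmTate}}

The Tate classes in $H^4(A)$ are spanned by products of four Frobenius eigenvectors in $H^1(A)$. Take such a product which does not split into two Tate classes of degree two. Discard the eigenvalue $\sqrt q$ if it occurs, and let $P$ be the monic polynomial whose roots are the remaining $n\in\{3,4\}$ eigenvalues. Comparing constant terms shows that the only Galois conjugates of $P$ are $P$ and $\ol P$. Hence the coefficients of $P$ generate an imaginary quadratic field $K$. This field acts, through polynomials in Frobenius, on an $n$-dimensional isogeny factor $X$ of $A$, and the product of the $n$ eigenvectors spans the top exterior power $W_K(X)$ of an eigenspace of $K$.

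Since $K$ is central in $\End^0(X)$, it acts on every CM lift of $X$. In characteristic zero, Markman's theorem shows that $W_K(X)$ lies in the image of an algebraic correspondence from a power of the elliptic curve $\Co/\mathcal O_K$. This holds whatever the Hodge type of $W_K(X)$, and it survives reduction modulo $p$. So our Tate class is in the image of a correspondence from a product of elliptic curves. As Frobenius is semisimple, it is the image of a Tate class on that product, and such a class is a polynomial in divisors.

\begin{rem}\label{remCredit}
The plan of lifting to characteristic zero and multiplying by CM elliptic curves to reach one of Markman's sixfolds is Broe's. It has antecedents in \cite{Mil01} and \cite[Proposition 1.10]{Mil22}. The adjustment of the discriminant in Proposition \ref{propComplex} is \cite[Proposition 1.6]{Mil22}, and the removal of the auxiliary factor follows an idea of Schoen \cite[Proposition 10]{Sch98}. The form of that proposition is in the spirit of Abdulali's notion of domination \cite{Abd97}. The comparison of two relations in Lemma \ref{lemPoly} is close to arguments in \cite[Section 7]{Anc21}.

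Two changes account for the simplification. First, \cite{Bro26} looks for $K$ inside a chosen maximal commutative subalgebra of $\End^0(A)$. The choice may have to be modified, and this requires $p$-adic Hodge theory \cite[Proposition 5.3 and Lemma 5.4]{Bro26}. We read $K$ off from $P$, and ask it to act only on $X$. Second, \cite{Bro26} uses $p$-adic Hodge theory again to prove that the auxiliary elliptic curve has supersingular reduction \cite[Lemma 7.1]{Bro26}, so that it can be cancelled in a category of motives. Our last step works for any elliptic curve, so its reduction type never has to be determined.
\end{rem}

\subsection*{Structure of the paper}
Section \ref{secNotation} sets out our conventions. Section \ref{secWeil} defines the lines $W_K(X)$ and relates them to elliptic curves over $\Co$. Section \ref{secRed} describes the Tate classes on a fourfold in terms of these lines. Section \ref{secLift} carries the result of Section \ref{secWeil} to characteristic $p$, and Section \ref{secProof} deduces Theorem \ref{thmTate}.

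\section{Notation and conventions}\label{secNotation}

We fix field isomorphisms $\ol\Q_\ell\cong\Co\cong\ol\Q_p$, and identify $\ol k$ with the residue field of $\ol\Q_p$. Abelian varieties are over $\Co$ or $\ol k$ unless another base is named. We write $\End^0(X)=\End(X)\otimes\Q$.

\subsection{Cohomology and correspondences}\label{ssCorr}
For an abelian variety $X$, let $H^\bullet(X)$ be its Betti cohomology with complex coefficients if the base is $\Co$, and its \'etale cohomology with coefficients in $\ol\Q_\ell\cong\Co$ if the base is $\ol k$. Tate twists are trivialized. In both cases $H^\bullet(X)=\bigwedge^\bullet H^1(X)$, the algebra $\End^0(X)\otimes\Co$ acts faithfully on $H^1(X)$, and the characteristic polynomial of an endomorphism on $H^1(X)$ lies in $\Z[t]$ \cite[\S19]{Mum70}.

A class is \textbf{algebraic} if it is a $\Co$-linear combination of classes of cycles. A linear map $\Phi\colon H^i(Y)\to H^j(X)$ is \textbf{algebraic} if
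\[
\Phi(y)=\pr_{X*}(\pr_Y^*y\cup\gamma)
\]
for an algebraic class $\gamma\in H^{2\dim Y+j-i}(Y\times X)$; here $j-i$ is required to be even. Algebraic maps send algebraic classes to algebraic classes, are closed under composition, and include pullbacks by homomorphisms. For a third abelian variety $S$, the product of $\gamma$ with the diagonal of $S$ induces algebraic maps
\begin{equation}\label{eqPhiS}
\Phi_S\colon H^{i+e}(Y\times S)\to H^{j+e}(X\times S)
\end{equation}
with $\Phi_S(y\otimes s)=\Phi(y)\otimes s$ for $y\in H^i(Y)$ and $s\in H^e(S)$.

\subsection{Tate classes}
Let $X$ be an abelian variety over $\ol k$. A model of $X$ over a finite field $\F_q$ determines a Frobenius endomorphism $\pi=\pi_X$. By theorems of Weil, $\pi^*$ is diagonalizable on $H^1(X)$, and each eigenvalue $\alpha$ satisfies $\ol\alpha=q/\alpha$ (see \cite[\S21]{Mum70} and \cite{Tat66}). A \textbf{Tate class} is an element of $H^{2r}(X)$ fixed by some positive power of $q^{-r}\pi^*$. This notion is independent of the model, and is preserved by isogenies.

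\begin{thm}[{Tate \cite[Theorem 4]{Tat66}}]\label{thmDiv}
For an abelian variety $X$ over $\ol k$, all Tate classes in $H^2(X)$ are algebraic.
\end{thm}

\section{Weil lines}\label{secWeil}

In this section we recall Markman's theorem and put it in the form that we need.

Let $K\subset\Co$ be an imaginary quadratic field, and let $X$ be an abelian variety of dimension $n\ge1$ with a \textbf{$K$-action}, that is, a unital ring homomorphism $K\to\End^0(X)$. Then $H^1(X)=H^1(X)_+\oplus H^1(X)_-$, where $c\in K$ acts by $c$ on the first summand and by $\ol c$ on the second. Both summands have dimension $n$, because the trace of $c$ is rational.

\begin{defn}
The \textbf{Weil line} of $X$ is $W_K(X)=\bigwedge^nH^1(X)_+\subseteq H^n(X)$.
\end{defn}

For the diagonal action on a product, we have $W_K(Z\times X)=W_K(Z)\otimes W_K(X)$.

Now let the base be $\Co$. The action has \textbf{signature} $(a,b)$ if $c\in K$ acts on $\Lie X$ with $a$ eigenvalues $c$ and $b$ eigenvalues $\ol c$. Write $K=\Q(\delta)$ with $\delta^2=-d$, where $d$ is a positive integer. A polarization, viewed as a Riemann form $\psi$ on $H_1(X,\Q)$, is \textbf{compatible} with the action if $\psi(cx,y)=\psi(x,\ol cy)$ for all $c\in K$. Compatible polarizations exist: starting from any polarization $\psi_0$, take a positive multiple of $d\psi_0(x,y)+\psi_0(\delta x,\delta y)$. A compatible polarization gives a Hermitian form
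\[
h(x,y)=\psi(x,\delta y)+\delta\psi(x,y)
\]
on the $K$-vector space $H_1(X,\Q)$, and its \textbf{discriminant} is the class of $\det h$ in $\Q^\times/\Nm(K^\times)$. If the action has signature $(a,a)$, then so does $h$ \cite[Lemma 5.2]{vG94}, and so $\det h$ has sign $(-1)^a$.

\begin{thm}[{Markman \cite[Theorem 1.5.1]{Mar25}}]\label{thmMarkman}
Let $Y$ be a complex abelian sixfold with a $K$-action of signature $(3,3)$ and a compatible polarization of discriminant $-1$. Then $W_K(Y)$ consists of algebraic classes.
\end{thm}

Markman states this for the space of Hodge--Weil classes $\bigwedge^6_KH^1(Y,\Q)$, whose complexification is the sum of $W_K(Y)$ and its complex conjugate.

\begin{prop}\label{propComplex}
Let $X$ be a complex abelian variety of dimension $n\le4$ with a $K$-action, and let $E=\Co/\mathcal O_K$. For some $m\geq1$ with $m\equiv n\pmod 2$, there is an algebraic map $H^m(E^m)\to H^n(X)$ whose image contains $W_K(X)$.
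\end{prop}

\begin{proof}
Let $(a,b)$ be the signature. If $ab=0$, then $K$ acts on $\Lie X$ by scalars, and a $K$-basis of $H_1(X,\Q)$ is a $\Co$-basis of $\Lie X$. In this basis the period lattice is commensurable with $\mathcal O_K^n$. Hence there is an isogeny $X\to E^n$, and we take the pullback along it.

Otherwise $a,b\le3$. Put $m=6-n$ and $Z=E^m$. Let $K$ act in the natural way on $3-a$ factors of $Z$, and through complex conjugation on the other $3-b$ factors. Then $Y=Z\times X$ has signature $(3,3)$. Choose compatible polarizations on $X$ and on each factor of $Z$. The Hermitian form of the product polarization is the orthogonal sum of the forms of the factors, and its discriminant is represented by a negative integer $-D$. Multiply the polarization of one elliptic factor by $D$. The discriminant becomes $-D^2$, which is $-1$ modulo norms.

Let $z\in H^m(Z)$ and $w\in H^n(X)$ span the Weil lines. By Theorem \ref{thmMarkman}, the class $\gamma=z\otimes w$ is algebraic. It induces the map
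\[
H^m(Z)\to H^n(X),\qquad y\mapsto\Big(\int_Zy\cup z\Big)\,w,
\]
whose image is $W_K(X)$ by Poincar\'e duality.
\end{proof}

\section{Reduction to Weil lines}\label{secRed}

Let $A$ be an abelian fourfold over $\ol k$. In this section we show that divisors and Weil lines account for all Tate classes in $H^4(A)$. We work with a model of $A$ over a field $\F_q$ chosen as follows.

\begin{asm}\label{asmBig}
All endomorphisms of $A$ are defined over $\F_q$, the positive square root $\sqrt q$ is an integer, and the subgroup $\Gamma\subset\Co^\times$ generated by $\sqrt q$ and the eigenvalues of $\pi^*$ on $H^1(A)$ is torsion-free.
\end{asm}

Such a model exists. Indeed, passing from $\F_q$ to $\F_{q^N}$ replaces the finitely generated group $\Gamma$ by its subgroup of $N$-th powers, so any sufficiently divisible $N$ will do.

Fix a basis of $H^1(A)$ consisting of eigenvectors of $\pi^*$. The products of four distinct basis vectors form an eigenbasis of $H^4(A)$. As $\Gamma$ is torsion-free, the Tate classes are spanned by those products which have eigenvalue $q^2$. Consider one of them, say $x=e_1\wedge e_2\wedge e_3\wedge e_4$, and write
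\[
\pi^*e_i=\alpha_ie_i,\qquad u_i=\alpha_i/\sqrt q\in\Gamma,\qquad\text{so that}\quad u_1u_2u_3u_4=1.
\]
If $u_iu_j=1$ for some $i\ne j$, then $x$ is a product of two Tate classes of degree two, and it is algebraic by Theorem \ref{thmDiv}. Otherwise we call $x$ an \textbf{exceptional monomial}.

For the rest of the section, let $x$ be an exceptional monomial. At most one $u_i$ equals $1$. If none does, put $n=4$. If one does, renumber so that it is $u_4$, and put $n=3$. In both cases, for $J\subseteq\{1,\dots,n\}$,
\begin{equation}\label{eqMinimal}
\prod_{i\in J}u_i=1\quad\Longleftrightarrow\quad J=\emptyset\ \text{ or }\ J=\{1,\dots,n\}.
\end{equation}
Indeed, subsets with one or two elements are excluded by construction, and when $n=4$ a subset with three elements is excluded by passing to its complement. Define
\[
P(t)=\prod_{i=1}^n(t-\alpha_i),\qquad\text{so that}\quad \ol P(t)=\prod_{i=1}^n(t-q/\alpha_i).
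\]

\begin{lem}\label{lemPoly}
Let $\chi$ be the characteristic polynomial of $\pi^*$ on $H^1(A)$.
\begin{enumerate}[(i)]
\item The polynomials $P$, $\ol P$ and $t-\sqrt q$ are pairwise coprime, and $\chi=P\ol P\cdot(t-\sqrt q)^{8-2n}$. In particular $P\ol P\in\Z[t]$.
\item The coefficients of $P$ generate an imaginary quadratic field $K\subset\Co$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $i\le n$ we have $u_i\neq1$, and hence $u_i^2\ne1$ because $\Gamma$ is torsion-free. Also $u_iu_j\neq1$ for $i\neq j$. This proves the coprimality. Since $P$ divides the real polynomial $\chi$, so does $\ol P$, and therefore so does $P\ol P$. If $n=4$, the degrees agree and we are done. If $n=3$, the two remaining roots of $\chi$ have product $q^4/q^3=q$. One of them is $\alpha_4=\sqrt q$, so the other is $\sqrt q$ as well.

(ii) Let $\sigma\in\Gal(\ol\Q/\Q)$. The $n$ unordered pairs $\{\alpha_i,q/\alpha_i\}$, counted with multiplicity, are determined by the rational polynomial $P\ol P$, so $\sigma$ permutes them. Thus $\sigma P$ takes one root from each pair. In other words, for some $J\subseteq\{1,\dots,n\}$,
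\[
\sigma P=\prod_{i\in J}(t-q/\alpha_i)\prod_{i\notin J}(t-\alpha_i).
\]
The constant term $P(0)=(-\sqrt q)^n$ is rational, so
\[
1=\frac{P(0)}{(\sigma P)(0)}=\Big(\prod_{i\in J}u_i\Big)^2.
\]
As $\Gamma$ is torsion-free, \eqref{eqMinimal} gives $\sigma P=P$ or $\sigma P=\ol P$. Since $P\neq\ol P$, the stabilizer of $P$ has index two and does not contain complex conjugation. Its fixed field, which is generated by the coefficients of $P$, is therefore imaginary quadratic.
\end{proof}

\begin{prop}\label{propRed}
There is an isogeny $f\colon A\to X\times S$ with the following properties.
\begin{enumerate}[(i)]
\item $X$ has dimension $n$, and carries a $K$-action with image in the center of $\End^0(X)$.
\item $S$ is zero if $n=4$, and is a supersingular elliptic curve if $n=3$.
\item $x=f^*(w\otimes s)$ for some $w\in W_K(X)$ and $s\in H^{4-n}(S)$.
\end{enumerate}
\end{prop}

\begin{proof}
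Put $R=P\ol P$. Let $X$ and $S$ be the images of the endomorphisms $\pi-\sqrt q$ and $R(\pi)$ of $A$, and let $f=(\pi-\sqrt q,R(\pi))$. All of these are defined over $\F_q$. By Lemma \ref{lemPoly}(i), $f^*$ identifies $H^1(S)$ with the $\sqrt q$-eigenspace of $\pi^*$ on $H^1(A)$, and $H^1(X)$ with the sum of the other eigenspaces. Hence $f$ is an isogeny, $\dim X=n$, and $\pi_X$ has characteristic polynomial $R$. Moreover $\dim S=4-n$ and $\pi_S=\sqrt q$, which gives (ii). By Assumption \ref{asmBig}, $\pi$ is central in $\End^0(A)$, so $\pi_X$ is central in $\End^0(X)$.

A rational polynomial divisible by $P$ is also divisible by $\ol P$, and hence by $R$. So the natural map
\[
\Q[t]/(R)\to K[t]/(P)
\]
is injective. Both sides have dimension $2n$ over $\Q$, so it is an isomorphism. For $c\in K$, let $g_c\in\Q[t]/(R)$ correspond to the constant $c$. Then $c\mapsto g_c(\pi_X)$ is a $K$-action as in (i).

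For $i\le n$ we have $g_c(\alpha_i)=c$, and therefore $e_i\in f^*H^1(X)_+$. Thus $e_1\wedge\dots\wedge e_n$ is the pullback of an element $w\in W_K(X)$. If $n=4$, take $s=1$. If $n=3$, let $s\in H^1(S)$ be the class which pulls back to $e_4$. This proves (iii).
\end{proof}

\section{Lifting and specialization}\label{secLift}

We now transfer Proposition \ref{propComplex} to characteristic $p$. An abelian variety $\wt X$ over $\Co\cong\ol\Q_p$ has \textbf{good reduction} $X$ if $\wt X$ and $X$ are the geometric generic and special fibers of an abelian scheme over the ring of integers of a finite extension of $\Q_p$. In that case $\End^0(\wt X)$ embeds in $\End^0(X)$. The comparison theorem and smooth proper base change \cite[Expos\'es XI and XVI]{SGA4} give an isomorphism of graded rings
\begin{equation}\label{eqSp}
H^\bullet(\wt X)\cong H^\bullet(X),
\end{equation}
compatible with homomorphisms and with products of varieties. Any cycle on $\wt X$ is defined over a finite extension of $\Q_p$, and \eqref{eqSp} takes its class to the class of its specialization \cite[\S20.3, especially Example 20.3.5]{Ful98}. Consequently algebraic maps specialize to algebraic maps.

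\begin{thm}[{Honda--Tate \cite[Th\'eor\`eme 2]{Tat71}}]\label{thmLift}
Every abelian variety over $\ol k$ is isogenous to the reduction of an abelian variety $\wt X$ with good reduction, such that $\End^0(\wt X)$ contains an \'etale $\Q$-subalgebra $B$ of dimension $2\dim\wt X$.
\end{thm}

The reference treats simple abelian varieties, and the general case follows by taking products.

\begin{prop}\label{propFinite}
Let $X$ be an abelian variety of dimension $n\le4$ over $\ol k$, with a $K$-action whose image is central in $\End^0(X)$. Then there are an elliptic curve $E$ over $\ol k$, an integer $m\geq 1$ with $m\equiv n\pmod2$, and an algebraic map $\Phi\colon H^m(E^m)\to H^n(X)$ whose image contains $W_K(X)$.
\end{prop}

\begin{proof}
The statement is invariant under isogeny, so we may suppose that $X$ is the reduction of an abelian variety $\wt X$ as in Theorem \ref{thmLift}. Since $K$ is central, the subalgebra $BK\subseteq\End^0(X)$ is a quotient of $B\otimes_\Q K$, and hence is \'etale. Its complexification acts faithfully on $H^1(X)$, so $\dim_\Q BK\le2n=\dim_\Q B$. Thus $K\subseteq B$. The $K$-action therefore lifts to $\wt X$, and \eqref{eqSp} identifies $W_K(\wt X)$ with $W_K(X)$.

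The curve $\Co/\mathcal O_K$ has complex multiplication, so it has good reduction \cite[Theorem 6]{ST68}. Call the reduction $E$. Apply Proposition \ref{propComplex} to $\wt X$, and let $\Phi$ be the specialization of the resulting map.
\end{proof}

\section{Proof of Theorem \ref{thmTate}}\label{secProof}

The last ingredient combines a standard use of semisimplicity with an easy case of Spiess's theorem \cite{Spi99}. We include the proof.

\begin{lem}\label{lemElliptic}
Over $\ol k$, let $E$ be an elliptic curve, let $S$ be zero or a supersingular elliptic curve, and let $A$ be an abelian variety. If $\Psi\colon H^{2r}(E^m\times S)\to H^4(A)$ is an algebraic map, then every Tate class $x$ in the image of $\Psi$ is algebraic.
\end{lem}

\begin{proof}
Put $Y=E^m\times S$. Choose models of $E$, $S$ and $A$ over a field $\F_q$ so large that the cycles defining $\Psi$ are defined over $\F_q$, that $\pi_S=\sqrt q$, and that $\pi_A^*x=q^2x$. The first condition gives
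\[
(q^{-2}\pi_A^*)\circ\Psi=\Psi\circ(q^{-r}\pi_Y^*).
\]
Decompose a preimage of $x$ according to the eigenspaces of $q^{-r}\pi_Y^*$. The component $y$ with eigenvalue $1$ then satisfies $\Psi(y)=x$. It suffices to show that $y$ is algebraic.

Write the Frobenius eigenvalues of $E$ as $u\sqrt q$ and $u^{-1}\sqrt q$. Then $H^1(Y)$ has a basis of eigenvectors of three kinds: those from $E^m$ with eigenvalue $u\sqrt q$, those from $E^m$ with eigenvalue $u^{-1}\sqrt q$, and those from $S$, with eigenvalue $\sqrt q$. If $u$ is a root of unity, then $H^2(Y)$ consists of Tate classes, and $H^{2r}(Y)$ is spanned by their products. If not, then $y$ is a linear combination of monomials having equally many factors of the first two kinds, and hence an even number of the third kind. Each such monomial is a product of Tate classes of degree two. In both cases $y$ is algebraic by Theorem \ref{thmDiv}.
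\end{proof}

\begin{proof}[Proof of Theorem \ref{thmTate}]
We first show that all Tate classes in $H^4(A_{\ol k})$ are algebraic. By Section \ref{secRed}, it is enough to treat an exceptional monomial $x$. Write $x=f^*(w\otimes s)$ as in Proposition \ref{propRed}. Proposition \ref{propFinite} provides an algebraic map $\Phi\colon H^m(E^m)\to H^n(X)$ and a class $y$ with $\Phi(y)=w$. In the notation of \eqref{eqPhiS}, the algebraic map
\[
f^*\circ\Phi_S\colon H^{m+4-n}(E^m\times S)\to H^4(A_{\ol k})
\]
sends $y\otimes s$ to $x$. So $x$ is algebraic by Lemma \ref{lemElliptic}.

Now let $\xi\in H^4_{\et}(A_{\ol k},\Q_\ell(2))^{G_k}$. It is a Tate class, so it lies in the $\ol\Q_\ell$-span of the classes of cycles on $A_{\ol k}$. Since $\xi$ and these classes are defined over $\Q_\ell$, we can write $\xi=\sum_ic_i\cl(Z_i)$ with $c_i\in\Q_\ell$. The cycles $Z_i$ are defined over a finite extension $k'/k$, and averaging over its Galois group gives
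\[
\xi=\frac1{[k':k]}\sum_ic_i\cl\Big(\sum_{\sigma\in\Gal(k'/k)}\sigma Z_i\Big).
\]
Each inner sum is the base change of a cycle on $A$, namely the pushforward of $Z_i$ along $A_{k'}\to A$. Hence $\xi$ comes from $\CH^2(A)\otimes\Q_\ell$.
\end{proof}

\begin{rem}
The supersingularity which \cite{Bro26} establishes by $p$-adic Hodge theory can be recovered afterwards. Suppose that $n=4$ and that the lift of $X$ has signature $(3,1)$. The class $z$ in Proposition \ref{propComplex} can then be taken to be $v\otimes v$, for an eigenvector $v\in H^1(E)$ of $K$. Over a large enough field $\F_q$, Frobenius commutes with $K$, and so multiplies $v$ by a scalar $\beta$. Since $z\otimes w$ is algebraic and $w$ is a Tate class, $\beta^2/q$ is a root of unity. Thus $E$ is supersingular.
\end{rem}

\end{document}
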